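# The maximal number of geodesics in the Poisson roads metric in dimension three and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Poisson roads metric of Aldous and Kendall on $\mathbb R^d$, $d\ge 3$, with speed exponent $\beta>d$. This random metric space has Hausdorff dimension $D=d(\beta-1)/(\beta-d)$. We prove that the largest number of geodesics joining two points almost surely lies between $(d+1)^2$ and $(D+1)^2$, and equals $(d+1)^2$ when $\beta>2d^2-d$. If one endpoint is fixed, the largest number lies between $d+1$ and $D+1$, and equals $d+1$ when $\beta>d^2$. These are the higher-dimensional counterparts of the numbers nine and three from planar random geometry. We also bound, from both sides, the Hausdorff dimension of the set of pairs joined by at least $n$ geodesics.

## 1. Introduction

The Poisson roads metric is a model of random geometry built from a dense, scale-invariant family of random lines in $\mathbb R^d$. Each line carries a speed limit, and the distance between two points is the least time needed to drive from one to the other. The model was proposed by Aldous [Ald14] and constructed by Kendall [Ken17]. Two fixed points are a.s. joined by a unique geodesic [Ken17, Kah16], but exceptional pairs may be joined by several. How many can there be?

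In the plane, this question has been studied for several models. In the Brownian sphere, the largest number of geodesics from a typical point to another point is three [LG10]. Some pairs are joined by nine geodesics [AKM17], and no pair is joined by more [MQ20]. Nine is also the maximum in the classification of geodesic networks in the directed landscape [Dau23]. For Liouville quantum gravity, [Gwy21] obtains the number three, pairs with nine geodesics, and a finite upper bound. For planar Poisson roads, the points with several geodesics to the origin are studied in [BCK24]. These works make essential use of planarity.

For Poisson roads in dimension $d\geq3$, Blanc, Curien and Kahn [BCK24] proved confluence of geodesics. They also showed that the number of disjoint geodesics leaving a point is bounded by a deterministic constant, which yields a finite bound on the number of geodesics between two points. To our knowledge, the actual maximum has not been determined for this or any other random fractal metric in dimension at least three. In this paper we determine it in every such dimension when the speed exponent exceeds an explicit threshold, and we give explicit bounds for all other exponents.

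### 1.1. The Poisson roads metric

Fix $d\ge3$ and $\beta>d$, and put
$$
\kappa=\frac{\beta-d}{\beta-1}\in(0,1),\qquad D=\frac d\kappa=d+\frac{d(d-1)}{\beta-d}. \tag{1}
$$
Let $\mu$ be the isometry-invariant measure on lines in $\mathbb R^d$. Let $\Pi$ be a Poisson process of pairs $(\ell,v)$, with $\ell$ a line and $v>0$, whose intensity $\nu$ is proportional to $\mu\otimes v^{-\beta}dv$. We normalise it so that
$$
\nu\{(\ell,v):\ \ell\cap \overline B(x,r)\ne\emptyset,\ v\ge v_0\}=r^{d-1}v_0^{-(\beta-1)}. \tag{2}
$$
An atom $(\ell,v)$ is a *road* with *speed* $v$, and we often identify it with its line.

Let $V(x)$ be the largest speed of a road through $x$, with $V(x)=0$ if there is none. A continuous path $\gamma:[0,\tau]\to\mathbb R^d$ is *admissible* if
$$
|\gamma(t)-\gamma(t')|\le\int_t^{t'}V(\gamma(u))\,du\qquad\text{for all }t\le t'. \tag{3}
$$
The distance $T(x,y)$ is the infimum of the durations $\tau$ of admissible paths from $x$ to $y$, and a *geodesic* is a path attaining it. Almost surely, $(\mathbb R^d,T)$ is homeomorphic to $\mathbb R^d$ and has Hausdorff dimension $D$ [Bla22]. For $x\ne y$, let $N(x,y)$ be the number of geodesics from $x$ to $y$.

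### 1.2. Main results 1: The maximal number of geodesics

**Theorem 1.** *Almost surely,*
$$
(d+1)^2\le \max_{x\ne y}N(x,y)\le \tfrac14\big(\lfloor 2D\rfloor+2\big)^2\le (D+1)^2 .
$$
*In particular, if $\beta>2d^2-d$, then the maximum equals $(d+1)^2$. In that case it is attained on a dense set of pairs.*

**Theorem 2.** *Fix $a\in\mathbb R^d$. Almost surely,*
$$
d+1\le\max_{y\ne a}N(a,y)\le D+1 .
$$
*In particular, if $\beta>d^2$, then the maximum equals $d+1$.*

For example, in $\mathbb R^3$ with $\beta>15$, the two maxima are sixteen and four. The lower bounds come from the topological dimension of the space and the upper bounds from its Hausdorff dimension. Below the stated thresholds the bounds do not match, and we do not know whether $(d+1)^2$ and $d+1$ remain the correct values.

### 1.3. Main results 2: Dimensions of the exceptional sets

Define
$$
\mathcal C_k(a)=\{y\ne a: N(a,y)\ge k\},\qquad \mathcal P_n=\{(x,y): x\ne y,\ N(x,y)\ge n\}.
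$$
We write $\dim$ for Euclidean Hausdorff dimension and $\dim_T$ for Hausdorff dimension with respect to $T$. On pairs of points, the latter refers to the metric $T(x,x')+T(y,y')$.

**Theorem 3.** *Fix $a\in\mathbb R^d$. Almost surely, the following holds for all non-empty open sets $U\subseteq\mathbb R^d$ and $W\subseteq\mathbb R^{2d}$, all $2\le k\le d+1$ and all $2\le n\le(d+1)^2$. The sets $\mathcal C_k(a)\cap U$ and $\mathcal P_n\cap W$ are non-empty, and*
$$
d+1-k\le\dim(\mathcal C_k(a)\cap U)\le\dim_T\mathcal C_k(a)\le D+1-k,
$$
$$
2d+2-\lceil2\sqrt n\,\rceil\le\dim(\mathcal P_n\cap W)\le\dim_T\mathcal P_n\le 2D+2-\lceil2\sqrt n\,\rceil .
$$

Since $D\to d$ as $\beta\to\infty$, these bounds are asymptotically sharp. They also show that intermediate multiplicities occur.

**Corollary 4.** *Let $\beta>d^2$ and fix $a\in\mathbb R^d$. Almost surely, for all $1\le j,k\le d+1$, the set $\{y:N(a,y)=k\}$ is dense in $\mathbb R^d$ and the set $\{(x,y):N(x,y)=jk\}$ is dense in $\mathbb R^{2d}$.*

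**Notational comments.** Balls $B(x,r)$ and $\overline B(x,r)$ are Euclidean. We identify a geodesic with its image when convenient. Its *interior* consists of its points other than the endpoints, and the *frame* is the union of the interiors of all geodesics. Convergence of geodesics means uniform convergence after linear reparametrisation by $[0,1]$. For a set $K$ of unoriented directions, $|K|$ denotes its uniform probability measure.

## 2. Poisson roads preliminaries

We collect here the results that we take from the literature, along with two consequences. Statements from [BCK24] are numbered as in its arXiv version.

### 2.1. Basic properties of the metric

The law of $\Pi$ is invariant under isometries. It is also invariant when space is scaled by $r$ and speeds by $r^{1-\kappa}$, which multiplies distances by $r^\kappa$. We shall use the identity $(1-\kappa)(\beta-1)=d-1$.

**Proposition 5** ([Ken17, Kah16, Bla22]; see [BCK24, Section 1]). *Almost surely, the following hold.*

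1. *Distinct roads are disjoint. For each $v>0$, only finitely many roads of speed at least $v$ meet any given bounded set.*
2. *$T$ is a metric inducing the Euclidean topology. Any two points are joined by a geodesic, and geodesics are precisely the isometric embeddings of compact intervals into $(\mathbb R^d,T)$.*
3. *Every non-degenerate subarc of a geodesic contains a non-degenerate segment of a road.*

*Moreover, for fixed $a\ne b$, we have $N(a,b)=1$ almost surely.*

Let $\mathbb A=\overline B(0,1)\setminus B(0,1/2)$.

**Proposition 6** ([BCK24, Lemma 3]). *There are a constant $\rho_0\in(0,1/2)$ and an a.s. finite random variable $\Gamma$, determined by the roads that meet $\overline B(0,2)$ but not $\overline B(0,\rho_0)$, such that almost surely*
$$
T(x,y)\le\Gamma\,|x-y|^\kappa\big(\log(4/|x-y|)\big)^{1/(\beta-1)}\qquad\text{for all distinct }x,y\in\mathbb A.
$$

**Lemma 7.** *Almost surely, for every bounded set $B$ and every $\alpha\in(0,\kappa)$, there is $C<\infty$ such that*
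$$
C^{-1}|x-y|\le T(x,y)\le C|x-y|^\alpha\qquad\text{for all }x,y\in B. \tag{4}
$$
*Moreover, every sequence of geodesics with endpoints in $B$ has a subsequence converging to a geodesic, possibly a constant one.*

*Proof.* Every ball lies in a translated and dilated copy of $\mathbb A$, so Proposition 6 gives the upper bound in (4).

By (2), the expected number of roads that meet $\overline B(0,2^n)$ and have speed at least $2^{n(1-\kappa/2)}$ is $2^{-n\kappa(\beta-1)/2}$. By the Borel–Cantelli lemma, there are none for large $n$. Crossing $2^n\mathbb A$ then takes time at least $2^{n\kappa/2-1}$. Hence all geodesics with endpoints in $B$ stay in one compact set. Since $V$ is bounded on that set, (3) gives the lower bound in (4). The last assertion follows from the Arzelà–Ascoli theorem. ∎

In particular, geodesics are Lipschitz for the Euclidean metric, and $\dim\le\dim_T$.

### 2.2. Confluence of geodesics

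**Proposition 8** ([BCK24, Proposition 1 and Lemma 1]). *Fix $a\in\mathbb R^d$. Almost surely, the following hold.*

1. *Any two non-constant geodesics starting at $a$ agree on a non-degenerate initial interval.*
2. *For every road $\ell$, almost every $x\in\ell$ and every $\delta>0$, there is $\eta\in(0,\delta)$ such that every geodesic from $\overline B(x,\eta)$ to the complement of $\overline B(x,\delta)$ meets $\ell\cap\overline B(x,\delta)$.*
3. *Every compact subarc of the interior of a geodesic is a subarc of the unique geodesic between two points of $\mathbb Q^d$.*

By part 3, the frame is covered by countably many Lipschitz curves. Also, for every geodesic $\gamma:[0,\tau]\to\mathbb R^d$,
$$
\gamma|_{[t,t']}\text{ is the only geodesic from }\gamma(t)\text{ to }\gamma(t')\qquad\text{whenever }0<t<t'<\tau. \tag{5}
$$
Combining (5) with part 1, we see that
$$
N(a,z)=1\qquad\text{whenever $z$ is an interior point of a geodesic starting at }a. \tag{6}
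$$
The next lemma follows from the argument used for [BCK24, Lemma 1].

**Lemma 9.** *Almost surely, if geodesics $\gamma_n$ converge to a geodesic $\gamma$ and $z$ is an interior point of $\gamma$, then $z\in\gamma_n$ for all large $n$.*

*Proof.* By Proposition 5, the part of the interior of $\gamma$ before $z$ contains a non-degenerate segment $J$ of a road $\ell$. Choose $x$ in the relative interior of $J$ for which Proposition 8(2) holds. Take $\delta$ so small that $\ell\cap\overline B(x,\delta)\subseteq J$ and $\gamma\not\subseteq\overline B(x,\delta)$, and let $\eta$ be the corresponding radius.

For large $n$, the geodesic $\gamma_n$ visits both $\overline B(x,\eta)$ and the complement of $\overline B(x,\delta)$, so it meets $J$. In the same way, it meets the interior of $\gamma$ after $z$. By (5), it contains the subarc of $\gamma$ between these two meeting points. ∎

### 2.3. Two general tools

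We use the multivariate Mecke formula [LP17, Chapter 4] in the following form. Suppose that a measurable property of $(\omega_1,\dots,\omega_r,\Pi)$ holds for $\nu^{\otimes r}\otimes\mathbb P$-almost every choice. Then, almost surely, it holds for $(\omega_1,\dots,\omega_r,\Pi\setminus\{\omega_1,\dots,\omega_r\})$ for all distinct roads $\omega_1,\dots,\omega_r\in\Pi$.

We also need Lebesgue's covering theorem.

**Proposition 10** (see [HW41, Chapter IV]). *Suppose that a $j$-dimensional cube is covered by finitely many closed sets, none of which meets two opposite faces. Then some point belongs to at least $j+1$ of the sets.*

## 3. Outline of the proofs

### 3.1. Each independent tie costs one dimension

We record the distance that each geodesic from $x$ to $y$ travels on each road. Suppose that the resulting vectors span an affine space of dimension $r$. Then $T(x,y)$, viewed as a function of the inverse speeds of $r$ suitable roads, has a corner. We show that the location of this corner is a $T$-Lipschitz function of $(x,y)$. The possible locations therefore form a set of dimension at most $2D$, which the random speeds avoid if $r>2D$.

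Perturbing speeds is the basis of the uniqueness proofs in [Ken17, Kah16], and a perturbation argument also underlies the finite bound in [Gwy21]. Bounding the dimension of a set of minimisers by the dimension of a parameter space is an idea found in the work of Bernard and Contreras on generic Lagrangians [BC08]. Lipschitz functions on random metric spaces are used in [BGH26] to prove lower bounds on dimensions.

### 3.2. From ties to geodesics

By (5), a geodesic from $x$ to $y$ is determined by how it leaves $x$ and how it reaches $y$. The geodesics are thus the edges of a simple bipartite graph. We show that the edges of a spanning forest give affinely independent vectors, so that $r$ ties allow at most $(r+2)^2/4$ geodesics.

The difficulty is that roads are infinite, so disjoint arcs could use the same roads. We prove that an arc which is not straight always uses a road that misses the rest of the network. This is a version of Kahn's "many directions" lemma [Kah16], and it relies on $d\ge3$.

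### 3.3. Forcing geodesics by a covering argument

We cut the tree of geodesics from $a$ at finitely many points, so that the pieces cover a given cube by small sets. Proposition 10 gives a point lying in $d+1$ of these sets, and Lemma 9 turns them into distinct geodesics. Topological dimension is used in a similar way by Basu and Mj [BM24] for first passage percolation on hyperbolic groups. Doing this near both ends of a typical geodesic gives $(d+1)^2$ geodesics, as in the construction of normal networks in [AKM17].

## 4. Upper bounds on the number of geodesics

For a geodesic $\gamma$ and a road $(\ell,v)$, put
$$
\lambda_\ell(\gamma)=v\cdot\mathrm{Leb}\{t:\gamma(t)\in\ell\}.
$$
Let $\lambda(\gamma)$ be the vector of these numbers, indexed by the roads. The *rank* $\mathrm{rk}(x,y)$ is the dimension of the affine span of the vectors $\lambda(\gamma)$, as $\gamma$ ranges over the geodesics from $x$ to $y$. All our upper bounds follow from the next two results.

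**Proposition 11.** *Fix $a\in\mathbb R^d$ and an integer $r\ge1$. Almost surely,*
$$
\dim_T\{(x,y):\mathrm{rk}(x,y)\ge r\}\le2D-r,\qquad \dim_T\{y:\mathrm{rk}(a,y)\ge r\}\le D-r,
$$
*where a negative bound means that the set is empty.*

**Proposition 12.** *Fix $a\in\mathbb R^d$. Almost surely,*
$$
N(x,y)\le\tfrac14\big(\mathrm{rk}(x,y)+2\big)^2\ \text{ for all }x\ne y,\qquad N(a,y)\le\mathrm{rk}(a,y)+1\ \text{ for all }y\ne a.
$$

*Proof of the upper bounds in Theorems 1–3 assuming Propositions 11 and 12.* By Proposition 11, we always have $\mathrm{rk}(x,y)\le\lfloor2D\rfloor$ and $\mathrm{rk}(a,y)\le\lfloor D\rfloor$. Proposition 12 now gives the upper bounds in Theorems 1 and 2. By (1), we have $\lfloor2D\rfloor=2d$ when $\beta>2d^2-d$, and $\lfloor D\rfloor=d$ when $\beta>d^2$.

Proposition 12 also shows that the rank is at least $k-1$ on $\mathcal C_k(a)$ and at least $\lceil2\sqrt n\,\rceil-2$ on $\mathcal P_n$. Proposition 11 then gives the upper bounds in Theorem 3. ∎

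### 4.1. Corners and the proof of Proposition 11

Fix an integer $M\geq 1$. We treat the two assertions together, taking either
$$
S=[-M,M]^{2d},\quad m=2d,\qquad\text{or}\qquad S=\{a\}\times[-M,M]^d,\quad m=d.
$$
Consider a configuration of roads $\Xi$ and lines $\ell_1,\dots,\ell_r$. For $s\in(0,\infty)^r$, let $T_s$ be the driving time for the configuration $\Xi\cup\{(\ell_i,1/s_i):i\le r\}$. Given $p\in\mathbb Q^r$ and a rational $\rho>0$, define
$$
Z(s)=\big\{u\in S:\ T_{s'}(u)\le T_s(u)+p\cdot(s'-s)-\rho|s'-s|\ \text{ for all }s'\in(0,\infty)^r\big\}. \tag{7}
$$
Here $u=(x,y)$ denotes a pair of points.

**Lemma 13.** *Almost surely, for every $u\in S$ of rank at least $r$, there are distinct roads $(\ell_i,1/s_i)\in\Pi$, $i\le r$, and rational $p,\rho$ such that $u\in Z(s)$, where $\Xi$ is $\Pi$ with these roads removed.*

*Proof.* Choose geodesics $\gamma_0,\dots,\gamma_r$ between the two points of $u$ whose vectors are affinely independent. There are $r$ roads $(\ell_i,1/s_i)$ such that the projections
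$$
q_j=(\lambda_{\ell_i}(\gamma_j))_{i\le r}\in\mathbb R^r,\qquad 0\le j\le r,
$$
remain affinely independent. Their convex hull contains a ball $\overline B(p,\rho)$ with $p,\rho$ rational. With $\Xi$ as in the statement, $T_s=T$.

Fix $s'$. Let $w=s_i'/s_i$ on $\ell_i$ and $w=1$ off these lines. Since roads are disjoint, the speed function for $T_{s'}$ is $V/w$. Reparametrising $\gamma_j$ by the clock $\int_0^tw(\gamma_j(t'))\,dt'$ therefore gives an admissible path for $T_{s'}$, of duration $T_s(u)+q_j\cdot(s'-s)$. Hence
$$
T_{s'}(u)\le T_s(u)+\min_jq_j\cdot(s'-s)\le T_s(u)+p\cdot(s'-s)-\rho|s'-s|.\qquad∎
$$

Divide $S$ into $O(2^{mn})$ closed $m$-dimensional cubes of side $2^{-n}$, and let $\mathsf M_n(s)$ be the number of them that meet $Z(s)$. This number is measurable in all the data. Indeed, $T_s(u)$ is continuous in $(s,u)$, so $Z(s)$ is a decreasing intersection of compact sets, each defined by finitely many rational $s'$.

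**Lemma 14.** *Fix the lines $\ell_i$ and the parameters $p,\rho$, and take $\Xi=\Pi$. Almost surely, for Lebesgue almost every $s$,*
$$
\mathsf M_n(s)=O\big(2^{(m-r\kappa+\eta)n}\big)\qquad\text{for every }\eta>0. \tag{8}
$$

*Proof.* Suppose that $u=(x,y)\in Z(s)$ and $u'=(x',y')\in Z(s')$. Add the two inequalities supplied by (7). The terms involving $p$ cancel, leaving
$$
2\rho|s-s'|\le \big(T_s(u)-T_s(u')\big)+\big(T_{s'}(u')-T_{s'}(u)\big).
$$
Both $T_s$ and $T_{s'}$ satisfy the triangle inequality and are at most $T$. Thus
$$
\rho|s-s'|\le T(x,x')+T(y,y'). \tag{9}
$$
Fix $\alpha\in(0,\kappa)$. By (4) and (9), the set of $s$ for which $Z(s)$ meets a given cube of side $2^{-n}$ has diameter at most $C2^{-\alpha n}$. Here $C$ is random but does not depend on $n$ or on the cube. Summing over the cubes gives
$$
\int_{(0,\infty)^r}\mathsf M_n(s)\,ds\le C'2^{(m-r\alpha)n}.
$$
Given a rational $\eta>0$, choose $\alpha$ with $r(\kappa-\alpha)<\eta$. Then $\sum_n2^{-(m-r\kappa+\eta)n}\mathsf M_n(s)$ is integrable in $s$, and so is finite almost everywhere. ∎

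*Proof of Proposition 11.* The measure $v^{-\beta}dv$ is absolutely continuous in the variable $1/v$. By Lemma 14 and the Mecke formula, (8) a.s. holds for each of the countably many sets $Z(s)$ that can arise in Lemma 13.

If $m<r\kappa$, then $\mathsf M_n(s)=0$ for large $n$, so these sets are empty. Otherwise, each cube of side $2^{-n}$ has $T$-diameter $O(2^{-\alpha n})$ by (4), and therefore
$$
\dim_TZ(s)\le(m-r\kappa+\eta)/\alpha .
$$
Letting $\eta\downarrow0$ and $\alpha\uparrow\kappa$ gives $\dim_TZ(s)\le m/\kappa-r$. By Lemma 13, these sets cover the pairs in $S$ of rank at least $r$. It remains to take the union over $M$ and recall that $D=d/\kappa$. ∎

### 4.2. Forests and the proof of Proposition 12

The following result is proved in the appendix (Section 6).

**Proposition 15.** *Almost surely, the following holds. Let $\gamma$ be a non-constant geodesic that is not contained in a single road. Let $F$ be a finite union of compact Lipschitz arcs disjoint from $\gamma$. Then there is a road $\ell$ with $\lambda_\ell(\gamma)>0$ and $\ell\cap F=\emptyset$.*

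Let $\mathcal G$ be a non-empty finite family of geodesics from $x$ to $y$, and put $\tau=T(x,y)>0$. Each of them is parametrised by distance from $x$, so two of them can only meet at equal times. By (5), the set of times in $(0,\tau)$ at which two of them agree is an interval, possibly empty.

Say that two of these geodesics have the same *germ at $x$* if they agree near time $0$, and define germs at $y$ likewise. Let $H$ be the bipartite graph whose vertices are the germs at $x$ and the germs at $y$, with one edge for each $\gamma\in\mathcal G$ joining its two germs. By (5), $H$ has no multiple edges.

**Lemma 16.** *If $\mathcal F\subseteq\mathcal G$ is the edge set of a forest in $H$, then the vectors $\lambda(\gamma)$, $\gamma\in\mathcal F$, are affinely independent.*

*Proof.* Suppose that $\sum_{\gamma\in\mathcal F} c_\gamma=0$ and $\sum_{\gamma\in\mathcal F} c_\gamma\lambda(\gamma)=0$.

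Choose times $0=t_0<\dots<t_h=\tau$ that include the endpoints of all the agreement intervals. On each $(t_{i-1},t_i)$, any two geodesics of $\mathcal F$ either coincide or are disjoint. The union of these geodesics is therefore a finite embedded graph. Its *nodes* are the points $\gamma(t_i)$, and its *links* are the open arcs $\gamma((t_{i-1},t_i))$. For a link $e$, put
$$
\phi(e)=\sum_{\gamma\in\mathcal F:\ e\subseteq\gamma}c_\gamma .
$$
At each node, the sum of $\phi$ over incoming links equals its sum over outgoing links. At $x$ and $y$, this holds because $\sum c_\gamma=0$.

Suppose that a link $e$ is not contained in a single road. Since roads are disjoint, some compact subarc of $e$ has the same property. Apply Proposition 15 to this subarc, with $F$ the union of the closures of the other links. We obtain a road $\ell$ with $\lambda_\ell(\overline e)>0$ that misses $F$. Then
$$
0=\sum_\gamma c_\gamma\lambda_\ell(\gamma)=\phi(e)\lambda_\ell(\overline e),
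$$
so $\phi(e)=0$. Thus every link with $\phi(e)\ne0$ lies in a road.

No node is incident to exactly one link with $\phi\neq0$. If there are any such links, they therefore contain a cycle. Consecutive links of this cycle share a node, so they lie in the same road. This embeds a circle in a line, which is impossible. Hence $\phi\equiv0$.

If some $c_\gamma$ is non-zero, then the forest $\{\gamma\in\mathcal F:c_\gamma\ne0\}$ has a leaf. This leaf is a germ at $x$ or at $y$. On the corresponding first or last link, $\phi$ equals a single non-zero coefficient, a contradiction. ∎

*Proof of Proposition 12.* Let $\mathcal G$ and $H$ be as above. Suppose that the $i$th component of $H$ has $j_i$ germs at $x$ and $k_i$ germs at $y$. A spanning forest has $f=\sum_i(j_i+k_i-1)$ edges, and Lemma 16 gives $f\le\mathrm{rk}(x,y)+1$. Since $H$ has no multiple edges,
$$
\#\mathcal G\le\sum_ij_ik_i=f+\sum_i(j_i-1)(k_i-1)\le f+\frac14\Big(\sum_i(j_i+k_i-2)\Big)^2\le f+\frac{(f-1)^2}4=\frac{(f+1)^2}4 .
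$$
As $\mathcal G$ was an arbitrary finite family, the first assertion follows.

If $x=a$, there is only one germ at $x$, by Proposition 8(1). Then $H$ is itself a tree, and $\#\mathcal G=f\le\mathrm{rk}(a,y)+1$. ∎

## 5. Lower bounds on the number of geodesics

We deduce the remaining assertions from the following two statements.

**Proposition 17.** *Fix $a\in\mathbb R^d$. Almost surely, the following holds for every $1\le j\le d$ and every closed $j$-dimensional cube $Q\subseteq\mathbb R^d\setminus\{a\}$. If $j\ge2$, or if $Q$ is disjoint from the frame, then $Q$ meets $\mathcal C_{j+1}(a)$.*

**Lemma 18.** *Fix $a\ne b$. Almost surely, there is $\eta\in(0,|a-b|/2)$ such that*
$$
N(x,y)=N(x,b)\,N(a,y)\qquad\text{for all }x\in B(a,\eta),\ y\in B(b,\eta).
$$

*Proof of the lower bounds in Theorems 1–3 assuming Proposition 17 and Lemma 18.* For $1\le k\le d+1$, let $\pi_k$ be the projection onto the last $d+1-k$ coordinates. Let $U$ be an open axis-parallel cube not containing $a$. We claim that
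$$
\pi_k(\mathcal C_k(a)\cap U)\text{ has full Lebesgue measure in }\pi_k(U). \tag{10}
$$
For $k=d+1$, this means that $\mathcal C_k(a)\cap U\ne\emptyset$.

The case $k=1$ is trivial. For $k\ge3$, every fibre of $\pi_k$ in $U$ contains a $(k-1)$-dimensional cube, and Proposition 17 applies. For $k=2$, it applies to every fibre that misses the frame. Almost every fibre does so, because the projection of the frame is covered by countably many Lipschitz curves in $\mathbb R^{d-1}$, and $d-1\ge2$. This proves (10). Since projections do not increase dimension, we obtain the assertions about $\mathcal C_k(a)$ in Theorem 3 and the lower bound in Theorem 2.

Now let $2\le n\le(d+1)^2$. Put
$$
h=\lceil2\sqrt n\,\rceil,\qquad j=\lceil h/2\rceil,\qquad k=\lfloor h/2\rfloor .
$$
Then $1\le j,k\le d+1$ and $jk=\lfloor h^2/4\rfloor\ge n$. Almost surely, (10) and Lemma 18 hold for all rational base points. Given $W$, choose a rational pair $(a,b)\in W$ with $a\ne b$. By Lemma 18, for sufficiently small cubes $U_1\ni a$ and $U_2\ni b$,
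$$
(\mathcal C_j(b)\cap U_1)\times(\mathcal C_k(a)\cap U_2)\subseteq\mathcal P_n\cap W .
$$
By (10), the left side is non-empty, and its image under $\pi_j\times\pi_k$ has positive measure in $\mathbb R^{2d+2-h}$. Together with $\dim\le\dim_T$, this completes the proof of Theorem 3. The case $n=(d+1)^2$ completes the proof of Theorem 1. ∎

*Proof of Corollary 4.* Here $D<d+1$. For $2\le k\le d$ and any non-empty open set $U$, Theorem 3 gives
$$
\dim\mathcal C_{k+1}(a)\le D-k<d+1-k\le\dim(\mathcal C_k(a)\cap U).
$$
Hence $U$ contains a point with exactly $k$ geodesics from $a$. For $k=d+1$, the same holds because $\mathcal C_{d+1}(a)$ is dense and $\mathcal C_{d+2}(a)$ is empty. For $k=1$, take a rational point. The assertion about pairs follows by applying this and Lemma 18 at all rational base points. ∎

### 5.1. Proof of Proposition 17

Choose $\varepsilon>0$ such that any two opposite faces of $Q$ are at $T$-distance more than $2\varepsilon$. Let $\mathcal K$ be the set of geodesics from $a$ to points of $Q$. It is compact by Lemma 7.

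For each $\gamma\in\mathcal K$, pick an interior point $z(\gamma)$ at $T$-distance less than $\varepsilon$ from the final point of $\gamma$. By Lemma 9, every element of $\mathcal K$ sufficiently close to $\gamma$ passes through $z(\gamma)$ and ends within $T$-distance $\varepsilon$ of it. By compactness, finitely many of these points suffice. That is, there is a finite set $\mathcal Z$ of such points for which every geodesic in $\mathcal K$ visits $\mathcal Z$ within $T$-distance $\varepsilon$ of its final point.

The *label* of $\gamma\in\mathcal K$ is the last point of $\mathcal Z$ that it visits. For $z\in\mathcal Z$, let $F_z$ be the closure of the set of final points of geodesics in $\mathcal K$ with label $z$. These closed sets cover $Q$, and each has $T$-diameter at most $2\varepsilon$. By Proposition 10, some $y\in Q$ belongs to $F_z$ for $j+1$ different values of $z$.

Fix one such $z$. Take geodesics $\gamma_n\in\mathcal K$ with label $z$ whose final points tend to $y$. Along a subsequence, they converge to a geodesic $\gamma^z$ from $a$ to $y$ that contains $z$. We claim that
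$$
\text{no point of $\mathcal Z$ lies on $\gamma^z$ strictly between $z$ and $y$.} \tag{11}
$$
Indeed, by Lemma 9, such a point would lie on $\gamma_n$ for large $n$. It is farther from $a$ than $z$ is, so $\gamma_n$ would not have label $z$.

Suppose that $y\in\mathcal Z$. Then $y$ lies in the frame, and by (6) there is only one geodesic from $a$ to $y$. By (11), $z$ is either $y$ or the point of $\mathcal Z$ preceding $y$ on this geodesic. Thus $j+1\le2$ and $Q$ meets the frame, contrary to the hypothesis.

Hence $y\notin\mathcal Z$, and (11) says that $\gamma^z$ has label $z$. The $j+1$ geodesics $\gamma^z$ have different labels, so they are distinct. ∎

### 5.2. Proof of Lemma 18

Let $z$ be the midpoint of the unique geodesic $\gamma$ from $a$ to $b$. By Lemma 7 and uniqueness, any sequence of geodesics whose endpoints tend to $a$ and $b$ converges to $\gamma$. By Lemma 9, there is therefore a small $\eta>0$ such that every geodesic from $B(a,\eta)$ to $B(b,\eta)$ passes through $z$. We may assume that these balls are disjoint and do not contain $z$.

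For $x$ and $y$ in the respective balls, the geodesics from $x$ to $y$ are exactly the concatenations of a geodesic from $x$ to $z$ with one from $z$ to $y$. Hence
$$
N(x,y)=N(x,z)N(z,y).
$$
Since $N(a,z)=N(z,b)=1$, the special cases $y=b$ and $x=a$ give $N(x,z)=N(x,b)$ and $N(z,y)=N(a,y)$. ∎

## 6. Appendix: Finding a road that misses a given curve

We now prove Proposition 15. The idea, which goes back to [Kah16, Section 4], is that a geodesic leaving a road must use comparatively fast roads at many small scales, and their directions cannot all lie in a small set.

For $t>0$ and a Borel set $K$ of directions, call a ball $\overline B(x,r)$ *$(t,K)$-good* if both of the following hold:

- the annulus $x+r\mathbb A$ has $T$-diameter at most $tr^\kappa$;
- no road with direction in $K$ and speed at least $r^{1-\kappa}/(2t)$ meets $\overline B(x,r)$.

**Lemma 19.** *There are $t,\varepsilon_0>0$, depending only on $d$ and $\beta$, with the following property. Fix a line $\ell_0$ and a set $K$ with $|K|\le\varepsilon_0$. Almost surely, for every $p\in\ell_0$, there are $(t,K)$-good balls $\overline B(x,r)$ with $r$ arbitrarily small and $|x-p|\le r/4$.*

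*Proof.* With $\rho_0$ as in Proposition 6, put $L=2/\rho_0>4$ and $r_i=L^{-i}$. Fix a centre $x$ and a window of scales $I=\{m+1,\dots,m+n\}$. We first bound the probability that none of the balls $\overline B(x,r_i)$, $i\in I$, is good.

By Proposition 6 and scaling, the $T$-diameter of $x+r_i\mathbb A$ is at most $C_0\Gamma_ir_i^\kappa$. Here $C_0$ is deterministic, and $\Gamma_i$ is a copy of $\Gamma$ determined by the roads that meet $\overline B(x,2r_i)$ but not $\overline B(x,2r_{i+1})$. The variables $\Gamma_i$ are therefore independent. Choose $t$ with $\mathbb P(C_0\Gamma>t)\le(4L)^{-4}$. A union bound over subsets of $I$ gives
$$
\mathbb P\big(C_0\Gamma_i>t\text{ for at least }n/4\text{ indices }i\in I\big)\le2^n(4L)^{-n}=(2L)^{-n}. \tag{12}
$$

Call a road *active at scale $i$* if its direction is in $K$, it meets $\overline B(x,r_i)$, and its speed is at least $r_i^{1-\kappa}/(2t)$. The scales at which a given road is active form an interval. By (2) and rotation invariance, the roads active at all of the scales $i,\dots,i+j-1$ have $\nu$-measure
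$$
|K|(2t)^{\beta-1}L^{-(j-1)(d-1)}\le\varepsilon_0(2t)^{\beta-1}L^{-2(j-1)} .
$$
Let $\Sigma$ be the number of pairs consisting of a road and a scale in $I$ at which it is active. The exponential formula for Poisson processes gives
$$
\log\mathbb E\big[L^{3\Sigma/2}\big]\le n\varepsilon_0(2t)^{\beta-1}\sum_{j\ge1}L^{3j/2-2(j-1)}\le2n\varepsilon_0(2t)^{\beta-1}L^{3/2}.
$$
Choose $\varepsilon_0$ so that the right side is at most $(n/16)\log L$. By Markov's inequality,
$$
\mathbb P(\Sigma\ge3n/4)\le L^{n/16-9n/8}=L^{-17n/16}. \tag{13}
$$
Outside the events in (12) and (13), some scale in $I$ is good. The probability that none is good is therefore $o(L^{-n})$, uniformly in $x$.

Now fix $m$ and a bounded segment of $\ell_0$. There are $O(L^n)$ deterministic centres such that every point of the segment lies within $r_{m+n}/4$ of one of them. With probability tending to one as $n\to\infty$, each of these centres has a good scale in $I$. Hence, almost surely, every point $p$ of the segment admits a good ball $\overline B(x,r_i)$ with $i>m$ and $|x-p|\le r_i/4$. Intersecting over all $m$ and over countably many segments covering $\ell_0$ proves the lemma. ∎

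*Proof of Proposition 15.* Fix a countable base for the topology on the space of directions. Let $\mathscr K$ be the countable family of finite unions $K$ of basic open sets with $|K|\le\varepsilon_0$. By the Mecke formula, almost surely, the conclusion of Lemma 19 holds for every $K\in\mathscr K$ and every road $\ell_0$, in the configuration with $\ell_0$ removed. Restoring $\ell_0$ only decreases distances. So the resulting balls satisfy the diameter bound for $T$, and satisfy the condition on roads with the possible exception of $\ell_0$.

Let $\gamma$ and $F$ be as in the statement. By Proposition 5, $\gamma$ meets some road $\ell_0$, and by assumption it contains a point $q\notin\ell_0$. After reversing $\gamma$ if necessary, we find a subarc $\gamma'$ from a point $p\in\ell_0$ to $q$ that meets $\ell_0$ only at $p$.

Since $p\notin F$, the directions from $p$ to the points of $F$ form a finite union of compact Lipschitz curves in the space of directions. That space has dimension $d-1\ge2$, so this compact set has measure zero. It is therefore contained in some $K\in\mathscr K$. Since $K$ is open and $F$ is compact, there is $\delta\in(0,|q-p|)$ such that
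$$
\text{every line meeting both $\overline B(p,\delta)$ and $F$ has direction in }K. \tag{14}
$$

Take a ball $\overline B(x,r)$ as in the first paragraph, with $|x-p|\le r/4$ and $2r<\delta$. Then $p\in B(x,r/2)$ and $q\notin\overline B(x,r)$. Thus $\gamma'$ has a subarc that crosses $x+r\mathbb A$ from its inner to its outer boundary while staying inside it.

This subarc is a geodesic, so its duration is at most $tr^\kappa$. Its endpoints are at Euclidean distance at least $r/2$. By (3), it spends positive time on some road $\ell$ of speed at least $r^{1-\kappa}/(2t)$. Since the subarc does not contain $p$, we have $\ell\ne\ell_0$. As the ball is good, the direction of $\ell$ is not in $K$.

Finally, $\ell$ meets $\overline B(x,r)\subseteq\overline B(p,\delta)$, so (14) shows that $\ell\cap F=\emptyset$. ∎
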